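\documentclass[letterpaper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sys}{\rho_{\mathrm{sys}}}
\newcommand{\rot}{\overline{\rho}}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}

\title{Rational ellipsoids and the systolic ratio of dynamically convex contact forms on the three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Abbondandolo, Bramham, Hryniewicz and Salom\~ao: the systolic ratio of a dynamically convex contact form on the three-sphere can be as close to 2 as one wishes. The examples are obtained from the ellipsoid $E(2,3)$ by changing one coefficient of its contact form on a solid torus, and their Reeb flows are explicit. The same formula on $E(n,n+1)$ recovers the theorem of these authors on systolic ratios close to $n$, with all its bounds on mean rotation numbers.
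\end{abstract}

\section{Introduction}

\subsection{Dynamical convexity and the systolic ratio}

A contact form $\alpha$ on $S^3$ determines a Reeb vector field $R_\alpha$, which spans the kernel of $d\alpha$ and satisfies $\alpha(R_\alpha)=1$. We write $(\gamma,T)$ for a periodic trajectory $\gamma$ of $R_\alpha$ together with one of its periods $T>0$, and we call this pair a closed orbit. With $T_{\min}(\alpha)$ the smallest period that occurs, the systolic ratio of $\alpha$ is
\[
\sys(\alpha):=\frac{T_{\min}(\alpha)^2}{\vol(\alpha)},\qquad\mbox{where}\quad \vol(\alpha):=\int_{S^3}\alpha\wedge d\alpha .
\]
Let $\alpha_0$ be the form induced by $\frac12\sum_j(x_j\,dy_j-y_j\,dx_j)$ on the unit sphere of $\C^2$. A contact form on $S^3$ is tight when a diffeomorphism takes its kernel to $\ker\alpha_0$. It is dynamically convex when, in addition, the Conley--Zehnder index $\mu(\gamma,T)$ of every closed orbit is at least 3.

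This notion is due to Hofer, Wysocki and Zehnder \cite{hwz98}, who showed that boundaries of strongly convex domains in $\C^2$ are dynamically convex. For convex domains, a conjecture of Viterbo \cite{vit00} predicted that $\sys\leq1$. Abbondandolo, Bramham, Hryniewicz and Salom\~ao discovered that dynamical convexity does not imply this bound.

\begin{thm}[{\cite[Theorem 1.1]{abhs18b}}]
\label{main}
Let $\epsilon>0$. Then $S^3$ carries a dynamically convex contact form $\alpha$ with $2-\epsilon<\sys(\alpha)<2$.
\end{thm}

Their proof continues the method of \cite{abhs18a}. It composes two area-preserving maps of the disk: a rotation, cut off near the boundary, and a negative twist inside sectors which the rotation permutes. The action, the Calabi invariant and the indices of the composition are estimated. The map is then lifted to a Reeb flow, first on a solid torus and then on $S^3$, and the indices are followed through both lifts. This is the only earlier proof we know of. Chaidez and Edtmair \cite{ce22} adapted it to produce dynamically convex forms which are not convex. Viterbo's conjecture has since been disproved by Haim-Kislev and Ostrover \cite{hko24}.

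Our aim is to prove Theorem \ref{main} by writing down the contact form directly. The Reeb orbits on the boundary of the ellipsoid $E(2,3)$ have minimal period 6, except for two orbits of periods 2 and 3. In time 6 the linearized flow makes 5 turns. After removing an annulus bounded by the two exceptional orbits, we are left with a solid torus on which the contact form is
\[
6\,dt+r\,d\theta,\qquad r\in[0,1),\quad t,\theta\in\R/\Z .
\]
We replace the constant 6 by a function $f(r)$ which equals 6 near $r=1$, and we write $f'=4-u$. One circuit of the solid torus now takes the time $2+ru(r)+\int_r^1u$, the linearized flow makes on average $1+u(r)$ turns per circuit, and the volume is $2+2\int_0^1ru\,dr$. Hence every positive $u$ gives a dynamically convex form with $T_{\min}=2$, and the systolic ratio is close to 2 when the integral of $u$ is small.

The geometric mechanism is that of \cite{abhs18b}. Without its cut-off, the rotation used there is a return map of the ellipsoid, its sectors are the traces of our solid torus on a surface of section, and $f$ plays the role of the negative twist. What we add is the observation that on the ellipsoid the whole construction fits into one chart. This removes the composition of disk maps, the calculus of actions and Calabi invariants, the two lifts and the two comparisons of indices. The only inequality needed for dynamical convexity is $u>0$. We use no result from \cite{abhs18a,abhs18b}: beyond calculus and the definition of the index, we rely only on Gray's stability theorem.

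The tools themselves are standard. Rotationally symmetric contact forms on a solid torus are familiar from the Lutz twist, see \cite{gei08}. Dynamical convexity is tested through rotation numbers on invariant tori in \cite{ghr22}, for toric domains, and in \cite{mrv26}, for domains invariant under the Hopf flow.

\subsection{Larger systolic ratios and mean rotation numbers}

As in \cite{abhs18b}, the mean rotation number of a closed orbit $(\gamma,T)$ is
\[
\rot(\gamma):=\lim_{k\to\infty}\frac{\mu(\gamma,kT)}{2kT}.
\]
Let $s(\alpha)$ and $S(\alpha)$ be the infimum and the supremum of $T_{\min}(\alpha)\,\rot(\gamma)$ over all closed orbits. Our construction is no longer for $E(n,n+1)$ than for $E(2,3)$, and a more careful choice of $u$ then yields the second theorem of that paper.

\begin{thm}[{\cite[Theorem 1.2]{abhs18b}}]
\label{second}
Let $n\geq2$ be an integer and let $\epsilon>0$. Then $S^3$ carries a tight contact form $\alpha$ with
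\[
n-\epsilon<\sys(\alpha)<n,\qquad S(\alpha)=2,\qquad 2-(n-1)^2<s(\alpha)<2-(n-1)^2+\epsilon,
\]
and hence with $(n-1)^2-\epsilon<S(\alpha)-s(\alpha)<(n-1)^2$. This form is dynamically convex if $n=2$, and has closed orbits of negative index if $n\geq3$.
\end{thm}

Our forms are invariant under the linear circle action with weights $(n+1,n)$, whose Euler number has absolute value $1/(n(n+1))$. So the systolic ratio of invariant contact forms on Seifert bundles can diverge as the Euler number tends to zero, a possibility raised by Vialaret in \cite[Remark 1.2]{via24}.

Section \ref{family} associates a contact form to each function $u$ and computes its volume, periods and mean rotation numbers. In Section \ref{choice} we choose $u$ and deduce the two theorems.

\section{A family of circle-invariant contact forms}
\label{family}

Angles are measured in full turns, and the kernel of a contact form $\alpha$ is oriented by $d\alpha$.

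\subsection{Conley--Zehnder index and winding}

Let $\alpha$ be a contact form on $S^3$ with Reeb flow $\phi^\sigma$, and let $Z$ be a nowhere vanishing section of $\ker\alpha$. Choose a symplectic trivialization $\ker\alpha\cong S^3\times\C$ which sends $Z$ to $1$. All global symplectic trivializations are homotopic, because $S^3$ is simply connected and $\mathrm{Sp}(2)$ retracts onto a circle. So this one can be used to compute the index.

Let $(\gamma,T)$ be a closed orbit. For a non-zero vector $v\in\ker\alpha$ at $\gamma(0)$, let $w_v(T)$ be the change of the argument of $d\phi^\sigma v$ over $0\leq\sigma\leq T$. The numbers $w_v(T)$ fill an interval $[a,b]$ of length less than $1/2$, and
\begin{equation}
\label{cz}
\mu(\gamma,T)=\lceil a\rceil+\lceil b\rceil-1 .
\end{equation}
This is the definition of \cite[Section 3]{hwz98} and \cite[Section 2.2]{abhs18b}, degenerate orbits included, written as a single formula. We need two well-known consequences.

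\begin{lem}
\label{winding}
Let $(\gamma,T)$ and $v$ be as above.
\begin{enumerate}[(i)]
\item Let $L:\ker\alpha\to\C$ be any continuous family of orientation-preserving real linear isomorphisms over the image of $\gamma$. Then $\rot(\gamma)$ is the asymptotic number of turns per unit time of the complex number $L(d\phi^\sigma v)/L(Z(\gamma(\sigma)))$.
\item If $T\rot(\gamma)>1$, then $\mu(\gamma,T)\geq3$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{cz} we have $|\mu(\gamma,kT)-2w_v(kT)|\leq2$, so $\rot(\gamma)=\lim_k w_v(kT)/(kT)$. The trivialization $L/L(Z)$ and the symplectic one both send $Z$ to $1$ and preserve orientation. The arguments they assign to a vector therefore differ by less than half a turn, and (i) follows.

Let $F(x):=x+w_v(T)$, where $v$ has argument $x\in\R$. The function $F$ is increasing, $F(x+1)=F(x)+1$, and $F^k(x)=x+w_v(kT)$. If $w_v(T)\leq1$ for some $v$, then $F^k(x)\leq x+k$ by induction, so $T\rot(\gamma)\leq1$. The assumption of (ii) thus forces $a>1$, and \eqref{cz} gives $\mu(\gamma,T)\geq3$.
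\end{proof}

\subsection{A solid torus of full measure in the ellipsoid}

Fix an integer $n\geq2$ and set
\[
N:=n(n+1),\qquad m:=2n+1,\qquad \kappa:=m-n^2=2-(n-1)^2 .
\]
For Theorem \ref{main} only the case $n=2$, $N=6$, $m=5$, $\kappa=1$ is needed. The contact form of the ellipsoid $E(n,n+1)$, transported radially to $S^3$, is
\[
\beta:=\frac{\alpha_0}{H},\qquad H(z):=\frac{\pi|z_1|^2}{n}+\frac{\pi|z_2|^2}{n+1}.
\]
Let $X$ be the vector field which generates the circle action
\[
A_t(z_1,z_2):=\bigl(e^{2\pi i(n+1)t}z_1,\;e^{2\pi int}z_2\bigr),\qquad t\in\R/\Z .
\]
The plane $\ker\beta=\ker\alpha_0$ is the complex line spanned by $Z(z):=(-\bar z_2,\bar z_1)$, with its complex orientation. Substitution gives
\begin{equation}
\label{turn}
A_tZ(z)=e^{2\pi imt}\,Z(A_tz).
\end{equation}
Let $D\subset\C$ be the open disk of area 1 centered at the origin. We write its points as $\zeta=p+iq=\sqrt{r/\pi}\,e^{2\pi i\theta}$ with $0\leq r<1$. The function $r$, the form $r\,d\theta=\frac12(p\,dq-q\,dp)$ and the vector field $\partial_\theta$ are smooth on all of $D$.

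\begin{lem}
\label{chart}
We have $R_\beta=X/N$. Moreover, there are an $A_t$-invariant open set $U\subset S^3\setminus\{z_1z_2=0\}$ of full measure and a diffeomorphism $(\zeta,t):U\to D\times\R/\Z$ in which
\[
\beta=N\,dt+r\,d\theta,\qquad X=\partial_t .
\]
\end{lem}

\begin{proof}
On $S^3\setminus\{z_1z_2=0\}$ we use the coordinate $x:=\pi|z_2|^2/((n+1)H)\in(0,1)$ and the arguments $\theta_1,\theta_2\in\R/\Z$ of $z_1,z_2$. The substitution $\theta_1=(n+1)t_0+y$, $\theta_2=nt_0+y$ has determinant 1, so it defines new angular coordinates $t_0,y\in\R/\Z$. In these, $X=\partial_{t_0}$ and
\[
\beta=n(1-x)\,d\theta_1+(n+1)x\,d\theta_2=N\,dt_0+(n+x)\,dy .
\]
Hence $R_\beta=X/N$ on a dense set, and so everywhere.

Let $U$ be the subset where $y\neq0$. It is the product of the square $\{0<x,y<1\}$ with the $t_0$-circle. If $\ell(p)$ is the length of the vertical chord of $D$ with abscissa $p$, the formulas
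\[
x=\int_{-1/\sqrt\pi}^{p}\ell,\qquad y=\frac12+\frac{q}{\ell(p)}
\]
define a diffeomorphism from $D$ onto this square with $dx\wedge dy=dp\wedge dq=dr\wedge d\theta$. The form $(n+x)\,dy-r\,d\theta$ on $D$ is then closed, so it equals $N\,dh$ for some function $h$. Take $t:=t_0+h(\zeta)$.
\end{proof}

The Reeb flow of $\beta$ is therefore $A_{\sigma/N}$. The orbits $\{z_2=0\}$ and $\{z_1=0\}$ have minimal periods $n$ and $n+1$, and all others have minimal period $N$. By \eqref{turn} and Lemma \ref{winding} (i), every orbit has mean rotation number $m/N$.

\subsection{Construction of the contact forms}

By a \emph{profile} we mean a smooth function $u:[0,1]\to(0,+\infty)$ which equals $n^2$ near $1$. Given a profile, set
\begin{equation}
\label{ftau}
f(r):=n+n^2r+\int_r^1u,\qquad \tau(r):=f(r)-rf'(r)=n+ru(r)+\int_r^1u .
\end{equation}
Both functions are larger than $n$, and $f=N$ near $r=1$. We thus obtain a smooth $A_t$-invariant 1-form on $S^3$ by setting
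\begin{equation}
\label{alpha}
\alpha:=\begin{cases} f(r)\,dt+r\,d\theta&\mbox{on }U,\\ \beta&\mbox{on }S^3\setminus U.\end{cases}
\end{equation}
It agrees with $\beta$ outside a compact subset of $U$.

\begin{prop}
\label{forms}
For every profile $u$, the form $\alpha$ is a tight contact form, its Reeb flow preserves $U$ and the function $r$, and the following hold.
\begin{enumerate}[(i)]
\item $T_{\min}(\alpha)=n$ and $\vol(\alpha)=n+2\int_0^1ru(r)\,dr$.
\item The orbits outside $U$ are closed and have mean rotation number $m/N$.
\item If $(\gamma,T)$ is a closed orbit in $U$ at level $r$, then $T$ is an integer multiple of $\tau(r)$ and
\[
\rot(\gamma)=\frac{\kappa+u(r)}{\tau(r)} .
\]
Such orbits exist when $r=0$ and when $u(r)$ is rational.
\end{enumerate}
\end{prop}

\begin{proof}
\textsc{The contact form.} On $U$ we have
\begin{equation}
\label{volform}
d\alpha=dr\wedge(f'\,dt+d\theta),\qquad \alpha\wedge d\alpha=\tau\,dt\wedge dr\wedge d\theta,
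\end{equation}
so $\alpha$ is a contact form. Since $U$ has full measure, $\vol(\alpha)=\int_0^1\tau\,dr=n+2\int_0^1ru\,dr$. Profiles form a convex set, and the constant profile $n^2$ gives $\beta$. Hence $\alpha$ is joined to $\beta$ by a segment of contact forms. Gray's theorem \cite[Theorem 2.2.2]{gei08} states that a smooth path of contact structures on a closed manifold is induced by an isotopy, so $\alpha$ is tight.

\medskip

\noindent\textsc{The periods.} By \eqref{volform}, $R_\alpha=(\partial_t-f'\partial_\theta)/\tau$ on $U$. Its flow is
\begin{equation}
\label{flow}
\phi^\sigma(\zeta,t)=\Bigl(e^{-2\pi i\sigma f'(r)/\tau(r)}\,\zeta,\;t+\frac{\sigma}{\tau(r)}\Bigr).
\end{equation}
An orbit at level $r$ closes exactly when $r=0$ or $f'(r)=n^2-u(r)$ is rational, and its periods are multiples of $\tau(r)>n$. The orbits outside $U$ are orbits of $R_\beta$, and they include the one of period $n$. Hence $T_{\min}(\alpha)=n$. They also keep their mean rotation number, because $\alpha=\beta$ near them and the section $\tilde Z$ below equals $Z$ there.

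\medskip

\noindent\textsc{The rotation numbers.} Since $\alpha(X)>0$ and $X,Z$ are everywhere independent,
\[
\tilde Z:=Z-\frac{\alpha(Z)}{\alpha(X)}\,X
\]
is a nowhere vanishing section of $\ker\alpha$ on $S^3$. We apply Lemma \ref{winding} (i) with this section and with $L:=d\zeta$. This is allowed, because inserting $\partial_t$ into the second identity in \eqref{volform} shows that $f\,d\alpha=\tau\,dr\wedge d\theta$ on $\ker\alpha$. So $d\zeta$ is an orientation-preserving isomorphism on $\ker\alpha$, and likewise on $\ker\beta$.

Let $(\gamma,T)$ be a closed orbit at level $r$, and take a non-zero $v\in\ker\alpha$ at $\gamma(0)$ with $dr(v)=0$. By \eqref{flow},
\[
d\zeta(d\phi^\sigma v)=e^{-2\pi i\sigma f'/\tau}\,d\zeta(v),
\]
so the numerator in Lemma \ref{winding} (i) makes $-f'/\tau$ turns per unit time.

The denominator is the function $d\zeta(\tilde Z)=d\zeta(Z):U\to\C\setminus\{0\}$, evaluated along $\gamma$. From \eqref{turn} and $\zeta\circ A_t=\zeta$ we get
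\[
d\zeta\bigl(Z(A_tz)\bigr)=d\zeta_z\bigl(e^{-2\pi imt}Z(z)\bigr).
\]
So this function has winding number $-m$ along the loop $t\mapsto A_tz$. The closed orbit $(\gamma,T)$ is homotopic in $U$ to $T/\tau$ times this loop, hence the denominator makes on average $-m/\tau$ turns per unit time. We conclude that $\rot(\gamma)=(m-f')/\tau=(\kappa+u)/\tau$.
\end{proof}

\section{Choosing the profile}
\label{choice}

\subsection{Proof of Theorem \ref{main}}
\label{proofmain}

Let $n=2$, take any profile with $I:=\int_0^1ru\,dr<\epsilon/2$, and let $\alpha$ be the tight contact form \eqref{alpha}. By Proposition \ref{forms} (i),
\[
\sys(\alpha)=\frac{4}{2+2I}\in(2-\epsilon,2).
\]
A closed orbit $(\gamma,T)$ outside $U$ satisfies $T\rot(\gamma)\geq2\cdot\frac56>1$. A closed orbit in $U$ at level $r$ satisfies $T\rot(\gamma)\geq1+u(r)>1$. By Lemma \ref{winding} (ii), $\alpha$ is dynamically convex. \qed

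\subsection{Proof of Theorem \ref{second}}

Let $\nu\in(0,1)$ be a small rational number and set $c:=(n-1)^2+3\nu/n$. Choose a profile $u$ which is non-increasing on $[0,1/2]$, non-decreasing on $[1/2,1]$, and satisfies
\[
u(0)=c,\qquad u(1/2)=\nu,\qquad \int_0^1u=\frac{3\nu}{2}.
\]
For instance, fix a smooth non-increasing function $\chi$ on $[0,+\infty)$ which equals 1 near 0 and vanishes on $[1,+\infty)$, and take
\[
u(r):=\nu+(c-\nu)\,\chi\Bigl(\frac r\delta\Bigr)+(n^2-\nu)\,\chi\Bigl(\frac{1-r}{\delta}\Bigr),
\qquad \delta:=\frac{\nu}{2(c+n^2-2\nu)\int_0^1\chi}.
\]
This has the required properties once $\nu$ is so small that $\delta<1/2$.

Let $\alpha$ be the tight contact form \eqref{alpha}. By Proposition \ref{forms} (i),
\[
\frac{n^2}{n+3\nu}<\sys(\alpha)<n,
\]
and the left-hand side exceeds $n-\epsilon$ for small $\nu$. If $n=2$, then $\alpha$ is dynamically convex, as the argument of Section \ref{proofmain} applies to every profile.

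Consider the continuous function $g:=n(\kappa+u)/\tau$ on $[0,1]$, and note that $g(1)=nm/N$. By Proposition \ref{forms}, the number $T_{\min}(\alpha)\rot(\gamma)$ is a value of $g$ for every closed orbit, and the values $g(0)$ and $g(1/2)$ do occur.

To find $S(\alpha)$, let $G:=(2-g)\tau=2\tau-n(\kappa+u)$. Then $G(1)=n$, and $G(0)=0$ by the choice of $c$. Since $\tau'=ru'$, we have $G'=(2r-n)u'$. So $G$ is non-decreasing on $[0,1/2]$ and non-increasing on $[1/2,1]$, and hence $G\geq0$. Thus $g\leq2=g(0)$ and $S(\alpha)=2$.

To bound $s(\alpha)$, observe that
\[
(g-\kappa)\tau=nu-\kappa\Bigl(ru+\int_r^1u\Bigr).
\]
This is positive for $n\geq3$, because then $\kappa<0$. For $n=2$ we have $\kappa=1$, and $u\geq\nu$ gives
\[
(g-\kappa)\tau=(2-r)u+\int_0^ru-\frac{3\nu}{2}\geq\frac\nu2>0 .
\]
In both cases
\[
\kappa<\min_{[0,1]}g\leq s(\alpha)\leq g(1/2)=\frac{n(\kappa+\nu)}{\tau(1/2)} .
\]
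As $n<\tau(1/2)<n+2\nu$, the right-hand side tends to $\kappa=2-(n-1)^2$ when $\nu\to0$. So it is less than $\kappa+\epsilon$ for small $\nu$.

Finally, if $n\geq3$ then $\kappa+\nu<0$. The closed orbits at level $1/2$ then have negative mean rotation number, so their high iterates have negative index. \qed

\end{document}
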